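\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mis}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Crystallographic Phase Retrieval at Constant Density\\ from a Weak Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a random binary signal, with about $k=\theta N$ atoms on a periodic grid of $N$ sites, from its noisy Fourier intensities. We prove that a convex program followed by greedy bit flips recovers the signal in polynomial time from \emph{any} approximate model with at most $k/\mathrm{polylog}(1/\theta)$ errors. This holds at all densities up to $1/2$, and recovery is exact up to the optimal level of adversarial noise. If the errors of the model are random, then a correlation of order $\sqrt{\theta\log(1/\theta)}$ with the signal suffices. With no model at all, we obtain a noise-tolerant algorithm whose running time is exponential in $k^2/N$, up to logarithmic factors in the exponent. This is the scaling that Elser, Lan and Bendory observed empirically.
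\end{abstract}

\section{Introduction}

Many nonlinear inverse problems are solved in practice by refining a rough guess, and a basic task of the theory is to say how rough the guess may be. For phase retrieval from random measurement vectors this is well understood. A spectral estimate can be refined by gradient descent \cite{CLS}, or it can serve as the anchor of the convex program PhaseMax \cite{BR,GS}. These guarantees, like those for PhaseLift \cite{CSV}, draw their randomness from the measurement device.

X-ray crystallography, the largest application of phase retrieval, has no randomness of this kind. One observes the Fourier intensities of a periodic arrangement of $k$ atoms on $N$ resolution elements, without masks or oversampling. The density $k/N$ is a constant, about $0.01$ for proteins \cite{Elser}. Most macromolecular structures are solved by molecular replacement, which starts from a fragment or a related structure, and experience shows that very incomplete models can succeed \cite{McCoy}. Elser, Lan and Bendory \cite{ELB} stress that the algorithms in use are all heuristic. Bendory and Edidin \cite{BE} list provable algorithms, noisy data and the use of additional information among the missing parts of a mathematical theory. In this paper we supply all three for random binary signals, the standard model of a crystal of equal atoms.

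The known efficient methods stop at $k\approx\sqrt N$, where differences between atoms begin to collide. Jaganathan, Oymak and Hassibi \cite{JOH} recover random signals with $k\le N^{1/2-\epsilon}$ in the easier aperiodic problem. In the periodic problem, backtracking is efficient while $\mu=k^2/N$ is small \cite{Elser}, and the running time of the leading heuristic is observed to grow exponentially with $\mu$ \cite{ELB}; see also \cite{BMS}. For exact data, the algebraic method of Howgrave-Graham and Szydlo \cite{HGS} costs about as much as factoring an integer with $O(N\log N)$ bits. It fails once the autocorrelation is perturbed by a bounded amount per entry \cite{Elser}.

Beyond $\sqrt N$, rigorous work has concentrated on uniqueness and conditioning. Ghosh and Rigollet \cite{GR} prove local uniqueness for random symmetric signals with up to $N/\log^5N$ nonzero entries. Zhang and Zhang \cite{ZZ} recently proved stability estimates for a symmetric Bernoulli--Gaussian model in a similar range. Neither range reaches constant density. There is a real obstacle there: the errors of a model may form a periodic pattern, whose spectrum sits on a bounded number of frequencies, and no averaging over frequencies takes place.

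Our algorithm first removes such patterns. It relaxes the intensity equations to inequalities and maximizes the agreement with the model, as in PhaseMax, with penalized nonnegative slack variables, as in Hand and Voroninski \cite{HV}. We do not claim that this relaxation is exact. It serves to produce a starting point for a greedy search, in the spirit of GESPAR \cite{SBE}, which we prove cannot get stuck. The main estimate is Lemma \ref{lem:uniform}. It uses Maurey's empirical method, following work on the restricted isometry property \cite{RV,HR}, and it avoids all powers of $\log N$ by exploiting the quartic term of the misfit. A weak model is first improved by a Patterson superposition, which is classical in crystallography \cite{RS}. When no model is given we guess one, much as in subexponential algorithms for sparse PCA \cite{DKWB}.

To our knowledge the results are new in two ways. They give the first polynomial-time recovery guarantee from periodic Fourier intensities and an approximate model at constant density. They also give the first proof that time $\exp(\mu\,\mathrm{polylog}\,N)$ suffices without a model and in the presence of noise. We treat only equal atoms on a grid, we take the model to be in the correct orientation, and we do not claim that the logarithmic factors are necessary.

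\section{Main results}

Let $G$ be a product of at most three finite cyclic groups, and let $N=|G|$. For $g\in\R^G$ and a character $\omega$ of $G$, let $\hat g(\omega)=\sum_t g_t\overline{\omega(t)}$. The trivial character $\omega=1$ is not measured, so for a function $F$ of $\omega$ we write
\[
\av F=\frac1N\sum_{\omega\ne1}F(\omega),\qquad \|F\|_{L^p}=(\av|F|^p)^{1/p}.
\]
Parseval's identity reads $\av|\hat g|^2=\|g\|_2^2-\frac1N(\sum_t g_t)^2$.

Let $x\in\{0,1\}^G$ have independent Bernoulli$(\theta)$ entries, with $\theta\in(0,1/2]$ known, and set
\[
k=\theta N,\qquad v=\theta(1-\theta)N,\qquad \Lambda=1+\log(1/\theta).
\]
We observe $J(\omega)=|\hat x(\omega)|^2+\eta(\omega)$ for $\omega\neq1$. The real-valued noise $\eta$ is arbitrary and may depend on $x$. The mean of each intensity is $v\in[k/2,k]$. Define the misfit
\[
\mis(z)=v^{-2}\av\big(|\hat z|^2-J\big)^2 .
\]
Given a model $\phi\in\{0,1\}^G$ and a parameter $\kappa>0$, the algorithm \textsc{Refine} has three steps.
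\begin{enumerate}
\item Compute a solution $z^*$, to additive error $1$ in the objective, of the convex program
\begin{equation}\label{program}
\begin{array}{ll}
\max & \langle 2\phi-\one,z\rangle-v^{-1}\av\sigma^2\\[.3em]
\text{s.t.} & |\hat z(\omega)|^2\le J(\omega)+\sigma(\omega),\quad \sigma(\omega)\ge0\quad(\omega\ne1),\qquad z\in[0,1]^G.
\end{array}
\end{equation}
\item Let $\tilde z$ have independent Bernoulli$(z_t^*)$ entries. Fix these entries one at a time, without increasing the conditional expectation of $v^{-1}\|\tilde z-\phi\|_1+\mis(\tilde z)$. Call the result $z^0$.
\item Starting from $z^0$, flip any single entry whose flip lowers $\mis$ by at least $\kappa/v$. Stop when there is none, or after $N/\kappa$ flips.
\end{enumerate}
The function in step 2 is a polynomial of degree four on the cube, so its conditional expectations are explicit. Thus \textsc{Refine} is deterministic and runs in polynomial time. Throughout, we count arithmetic operations.

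\begin{theorem}\label{thm:basin}
For every $\gamma\in(0,1]$ there exist $c_1,C_1>0$ such that the following holds. If $k\ge(\log N)^{C_1}$, then with probability at least $1-C_1/N$, simultaneously for all $\phi\in\{0,1\}^G$ and all $\eta$ with
\[
\|\phi-x\|_1\le c_1\Lambda^{-C_1}k,\qquad \|\eta\|_{L^2}\le c_1\Lambda^{-C_1}k,
\]
the output $z$ of \textsc{Refine} with $\kappa=\gamma/30$ satisfies
\begin{equation}\label{error}
\|z-x\|_1\le(2+\gamma)\,\|\eta\|_{L^2}^2/v.
\end{equation}
In particular, $z=x$ if $\|\eta\|_{L^2}^2<v/(2+\gamma)$.
\end{theorem}

At constant density, including $\theta=1/2$, the model may therefore have a constant fraction of adversarial errors. The constant $2$ in the condition for exact recovery cannot be improved. By \eqref{flipcost} below, flipping one entry of $x$ moves the intensities by squared distance at most $(2+o(1))v$. Hence noise of squared norm $v/(2-o(1))$ can make two different signals produce the same data.

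A much weaker model suffices if its errors are random. Suppose that the pairs $(x_t,\phi_t)\in\{0,1\}^2$ are i.i.d., with $\PP(\phi_t=1)=\theta'\le1/2$ and correlation coefficient $\rho>0$, both known. Let $v'=\theta'(1-\theta')N$ and $A=\rho\sqrt{vv'}$. Define the Patterson function by $P(0)=0$ and $P(u)=\re\av[J(\omega)\,\omega(u)]$ for $u\ne0$. We replace $\phi$ by the model $\phi'$ given by
\begin{equation}\label{map}
y_t=\theta+\frac1A\sum_{s\in G}P(t-s)(\phi_s-\theta'),\qquad \phi'_t=\one\{y_t\ge1/2\}.
\end{equation}

\begin{theorem}\label{thm:weak}
For every $\gamma\in(0,1]$ there exist $c_2,C_2>0$ such that the following holds. If
\[
\rho^2\ge C_2\,\theta\Lambda\qquad\text{and}\qquad \rho^2k\ge(\log N)^{C_2},
\]
then with probability at least $1-C_2/N$, simultaneously for all $\eta$ with $\|\eta\|_{L^4}\le c_2\Lambda^{-C_2}\rho k$, the output of \textsc{Refine} applied to $\phi'$ with $\kappa=\gamma/30$ satisfies \eqref{error}.
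\end{theorem}

For example, a model with about $k$ atoms works if a fraction of order $\sqrt{\theta\Lambda}$ of them are correct. A random fragment without false atoms works if its size is of order $\mu\Lambda+\mathrm{polylog}\,N$, where $\mu=k^2/N$. A fragment of this size can be guessed.

\begin{theorem}\label{thm:abinitio}
There exist absolute constants $c_3,C_3>0$ such that the following holds. Let $f=C_3(\mu\Lambda+(\log N)^{C_3})$ and suppose that $f\le k$. There is a randomized algorithm that is given only $J$ and $\theta$, and that outputs a list of binary signals in time
\[
N^{O(1)}e^{2f\Lambda}=\exp\Big(O\big(\mu\Lambda^2+(\log N)^{C_3+1}\big)\Big).
\]
With probability at least $1-C_3/N$, simultaneously for all $\eta$ with $\|\eta\|_{L^4}\le c_3\Lambda^{-C_3}\sqrt{fk}$, the list contains a signal $z$ with $\|z-x\|_1\le3\|\eta\|_{L^2}^2/v$.
\end{theorem}

The condition $f\le k$ holds if $\theta$ is below an absolute constant and $k$ exceeds a power of $\log N$. For comparison, exhaustive search takes time $\exp(\Theta(k\Lambda))$, and $\mu\Lambda^2=\theta\Lambda\cdot k\Lambda$. If in addition $\|\eta\|_{L^2}^2<v/3$, then $x$ is on the list, so the member with the least misfit explains the data at least as well as $x$ does. As in \cite{Elser}, this is what we mean by solving an instance. We do not prove that all solutions are translates or reflections of $x$.

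Finally, gross errors in the intensities can be handled by truncation.

\begin{proposition}\label{prop:outliers}
There exist absolute constants $c,C>0$ such that the following holds on the event of Theorem \ref{thm:basin} with $\gamma=1$, for every model admitted there. Suppose that $J=|\hat x|^2$ except at $\alpha N$ or fewer frequencies, where $J$ is arbitrary, and that $0<\alpha\le c\Lambda^{-C}$. If $J$ is truncated to $[0,Mv]$ with $M=\Lambda\alpha^{-1/20}$, then \textsc{Refine} makes at most $C\Lambda^2\alpha^{9/10}k$ errors.
\end{proposition}

To see this, let $X=\hat x/\sqrt v$. After truncation, $\|\eta\|_{L^2}/v\le M\sqrt\alpha+\|(|X|^2-M)_+\|_{L^2}$. By Lemma \ref{lem:typical}, the square of the last term is at most $M^{-18}\av|X|^{40}\le C\Lambda^2\alpha^{9/10}$. The claim now follows from \eqref{error}.

\section{Proofs}

Constants $c,C$ may change from line to line and may depend on $\gamma$, or equivalently on $\kappa$. We assume that $N$ is large, since the theorems are vacuous otherwise. Write
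\[
\xi=x-\theta\one,\qquad X(\omega)=\hat x(\omega)/\sqrt v=\hat\xi(\omega)/\sqrt v\quad(\omega\ne1).
\]
The map $s\mapsto2s$ on $G$ is at most $8$-to-$1$. We use three standard inequalities.

\emph{Bernstein's inequality} \cite[Section 2.8]{V}. Let $\Sigma$ be a sum of independent centered complex variables of modulus at most $M$ and total variance at most $V$. For $u\ge1$, we have $|\Sigma|\le C(\sqrt{Vu}+Mu)$ with probability at least $1-e^{-u}$. The same bound holds for $(\E|\Sigma|^u)^{1/u}$.

\emph{Talagrand's inequality} \cite[Theorem 5.2.16]{V}. Let $Y\ge0$ be a convex $L$-Lipschitz function of independent variables in $[0,1]$. For $u\ge1$, we have $|Y-\E Y|\le CL\sqrt u$ with probability at least $1-e^{-u}$. Since this gives $\operatorname{Var}Y\le CL^2$, we may replace $\E Y$ by $(\E Y^2)^{1/2}$.

\emph{Decoupling} \cite[Theorem 1]{dlPMS}. Let $(V_i)$ be independent, and let $(V_i^{(1)}),\dots,(V_i^{(d)})$ be independent copies of the sequence. For functions $F_{i_1\dots i_d}$ with values in a Banach space, and sums over pairwise distinct indices,
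\[
\PP\Big(\Big\|\sum F_{i_1\dots i_d}(V_{i_1},\dots,V_{i_d})\Big\|\ge r\Big)\le C_d\,\PP\Big(C_d\Big\|\sum F_{i_1\dots i_d}(V^{(1)}_{i_1},\dots,V^{(d)}_{i_d})\Big\|\ge r\Big)\quad\text{for all }r>0.
\]

\begin{proof}[Proof of Theorem \ref{thm:basin}]
We work on the events of Lemmas \ref{lem:typical} and \ref{lem:uniform}, which depend only on $x$. Let $\delta_0=c_0\Lambda^{-100}$ be as in Lemma \ref{lem:uniform}; we are free to decrease $c_0$. Let $\nu=\eta/v$ and $\eps=\|\nu\|_{L^2}$. For $z\in[0,1]^G$, write
\[
h=z-x,\quad \delta(z)=\|h\|_1/v,\quad H=\hat h/\sqrt v,\quad Z=X+H,\quad a=\re(\overline XH),\quad b=|H|^2.
\]
Then $\av b\le\delta(z)$ and $\mis(z)=\av(2a+b-\nu)^2$. Also $\av|X|^2\le\|\xi\|_2^2/v\le2$. Set $\tau=\delta(\phi)+\eps^2+1/v$. By the choice of $c_1$ and $C_1$, we may assume that $\tau\le c'\Lambda^{-203}$ for a constant $c'$ as small as we wish.

First, we show that $z^*$ is close to $x$ and has small misfit. On the cube, $\|z-\phi\|_1=\|\phi\|_1-\langle2\phi-\one,z\rangle$. Hence \eqref{program} minimizes
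\[
v^{-1}\|z-\phi\|_1+\av\big(|Z|^2-J/v\big)_+^2,
\]
and $z^*$ does so to additive error $1/v$. At $z=x$ this function is at most $\delta(\phi)+\eps^2$, so at $z^*$ it is at most $\tau$. In particular $\delta(z^*)\le2\tau$. To bound the negative part of the residual, note that $|X|^2-|Z|^2$ is at most both $|X|^2$ and $2|X||H|$. Therefore
\[
\big(J/v-|Z|^2\big)_+^2\le2\nu^2+2\big(|X|^2-|Z|^2\big)_+^2\le2\nu^2+4|X|^3|H|.
\]
The Cauchy--Schwarz inequality and Lemma \ref{lem:typical} give
\[
\mis(z^*)\le\tau+2\eps^2+4\|X\|_{L^6}^3\sqrt{2\tau}\le C\Lambda^{3/2}\sqrt\tau .
\]

Second, we show that rounding preserves these bounds. Let $Z^*=\widehat{z^*}/\sqrt v$ and $W=\widehat{(\tilde z-z^*)}/\sqrt v$. Since $x$ is binary, $\sum_tz_t^*(1-z_t^*)\le\|z^*-x\|_1\le2\tau v$. Bernstein's inequality and $\tau\ge1/v$ then give $\E|W|^4\le C\tau^2$ at every frequency. Since $\av|Z^*|^2\le8$,
\[
\E\,\mis(\tilde z)\le2\mis(z^*)+2\,\E\av\big(2|Z^*||W|+|W|^2\big)^2\le C\Lambda^{3/2}\sqrt\tau.
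\]
Moreover $\E\|\tilde z-\phi\|_1=\|z^*-\phi\|_1\le\tau v$. Thus step 2 yields $\delta(z^0)+\mis(z^0)\le C\Lambda^{3/2}\sqrt\tau$. For small enough $c'$,
\begin{equation}\label{start}
\delta(z^0)\le\delta_0/2,\qquad \big(\sqrt{\mis(z^0)}+\eps\big)^2\le\delta_0/2,\qquad 1/v\le\delta_0/2.
\end{equation}

Third, we show that the search stays near $x$. If $z$ is binary and $\delta(z)\le\delta_0$, then Lemma \ref{lem:uniform} with $\lambda=1/2$ gives $\av(2a+b)^2\ge2(1-2\kappa)\delta(z)\ge\delta(z)$. Hence
\begin{equation}\label{growth}
\delta(z)\le\big(\sqrt{\mis(z)}+\eps\big)^2 .
\end{equation}
Suppose that an iterate has $\delta\le\delta_0/2$. The next one has $\delta\le\delta_0$ and misfit at most $\mis(z^0)$, so it has $\delta\le\delta_0/2$ by \eqref{start} and \eqref{growth}. By induction this holds for all iterates. Since $\mis(z^0)<1$, fewer than $v/\kappa$ flips are made. The search therefore stops at a point where no flip gains $\kappa/v$.

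It remains to bound the error at such a point $z$. Let $\delta=\delta(z)$, and assume that $\delta>0$. For $t\in\supp h$, let $z^t$ be $z$ with entry $t$ corrected. This changes $|Z|^2$ by
\[
U_t(\omega)=-\frac{2h_t}{\sqrt v}\re\big(Z(\omega)\,\omega(t)\big)+\frac1v,\qquad\text{and}\qquad \sum_{t\in\supp h}U_t=-2(a+b)+\delta .
\]
Let $\zeta=\xi+h$. For $\omega\neq1$, the function $2\sqrt v\re(Z(\omega)\omega(t))$ is the Fourier transform of $w\mapsto\zeta_{t+w}+\zeta_{t-w}$. By Lemma \ref{lem:typical} and $|\xi_w|\le1$, the squared norm of this vector is
\[
2\|\zeta\|_2^2+2\sum_w\zeta_w\zeta_{2t-w}\le2v+C\sqrt{v\log N}+12\|h\|_1.
\]
Consequently,
\begin{equation}\label{flipcost}
\av U_t^2\le\frac{2+C\sqrt{(\log N)/v}+C\delta}{v}\le\frac{2+\kappa}v .
\end{equation}
The first inequality also holds, by the same computation, for a flip of any entry of $x$ itself. Next, $|\av(2a+b-\nu)|\le\sqrt{\mis(z)}\le\sqrt{\delta_0}\le\kappa/2$. Summing over the $\delta v$ wrong entries,
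\begin{align*}
\sum_{t\in\supp h}\big(\mis(z^t)-\mis(z)\big)
&=2\av\big[(2a+b-\nu)(\delta-2(a+b))\big]+\sum_{t\in\supp h}\av U_t^2\\
&\le-4\av\big[(2a+b)(a+b)\big]+4\av\big[\nu(a+b)\big]+(2+2\kappa)\delta\\
&\le\av\big[-6(a+\tfrac23b)^2+\tfrac23b^2\big]+2\eps^2+(2+2\kappa)\delta\\
&\le-3(1-2\kappa)\delta+2\eps^2+(2+2\kappa)\delta.
\end{align*}
The third line uses $4\nu(a+b)\le2\nu^2+2(a+b)^2$. The fourth uses Lemma \ref{lem:uniform} with $\lambda=2/3$, together with $\frac83(1-\kappa)\ge\frac23$. Each term on the left exceeds $-\kappa/v$, so the left side exceeds $-\kappa\delta$. It follows that $(1-9\kappa)\delta<2\eps^2$. Since $2/(1-9\kappa)\le2+\gamma$, this proves \eqref{error}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
It suffices to show that $\phi'$ satisfies the hypothesis of Theorem \ref{thm:basin}. The hypotheses on $k$ and $\eta$ follow from ours if $c_2\le c_1$ and $C_2\ge C_1$. In this proof, $C$ may depend on $c_1$ and $C_1$, but not on $c_2$ or $C_2$. Let $j=\lfloor c_1\Lambda^{-C_1}k/2\rfloor$. We show that $\phi'$ has at most $2j$ errors.

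Let $\psi=\phi-\theta'\one$ and $Q=\rho^2v$. We have $A=N\,\E\xi_t\psi_t\le N\theta'\le2v'$, which implies $v'\ge Q/4$ and $A\ge Q/2$. In particular $\theta'\ge\theta^2$. So Lemma \ref{lem:typical} applies to $\phi$ as well as to $x$, with $\Lambda$ at most doubled. We assume its conclusions for both, and for the independent copies introduced below. Set
\[
\beta=A\sqrt{(\log N)/Q}.
\]
Since $\theta v'\le A^2/Q$, Bernstein's inequality gives the following.
\begin{itemize}
\item[$(*)$] A sum of independent centered terms, bounded by $C$ and of total variance at most $C(A+\theta v')$, is $O(\beta)$ with probability at least $1-N^{-3}$.
\end{itemize}
For instance, $(*)$ applies conditionally to $\sum_sp_s\xi'_{\pi(s)}$ whenever $\xi'$ is a copy of $\xi$ independent of $(p,\psi)$, $|p_s|\le|\psi_s|$, and $\pi$ is at most $8$-to-$1$. This uses $\|\psi\|_2^2\le2v'$.

For $u\ne0$, we have $\av[|\hat x|^2\omega(u)]=\sum_w\xi_w\xi_{w+u}-\frac1N(\sum_w\xi_w)^2$. Insert this into \eqref{map}. In the resulting sum of $\psi_s\xi_w\xi_{w+t-s}$ over $s\ne t$ and $w$, separate the terms with $w=s$ and those with $w+t-s=s$. This gives
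\begin{equation}\label{decomp}
A(y_t-x_t)=I_t+T_t+n_t,
\end{equation}
where
\begin{align*}
I_t&=\xi_t\Big(\sum_{s\ne t}\psi_s\xi_s-A\Big)+\sum_{s\ne t}\psi_s\xi_s\xi_{2s-t}-\frac1N\Big(\sum_w\xi_w\Big)^2\sum_{s\ne t}\psi_s,\\
T_t&=\sum_{\substack{s,w,w'\text{ distinct}\\ w'-w=t-s}}\psi_s\xi_w\xi_{w'},\qquad\qquad
n_t=\re\av\big[\eta\,\hat\psi\,\omega(t)\big]-\psi_t\av\eta .
\end{align*}

First, we bound $I$. Checking the four values of $(x_s,\phi_s)$ gives $N\,\E\psi_s^2\xi_s^2\le A+8\theta v'$, so the first term is $O(\beta)$ by $(*)$. For the second term, apply decoupling to the variables $V_s=(\xi_s,\psi_s)$, with $d=2$ and the $\ell_\infty$ norm. The decoupled sum $\sum_{s\ne t}\psi_s\xi_s\xi'_{2s-t}$ is $O(\beta)$ for all $t$ by $(*)$. The third term is at most $C\theta\log N\sqrt{v'\log N}\le C\beta\log N$. Thus, with probability at least $1-C/N$,
\begin{equation}\label{Ibound}
\|I\|_\infty\le C\beta\log N\le A/8 .
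\end{equation}

Second, we bound $T$. Let $\|g\|_{(j)}$ be the Euclidean norm of the $j$ entries of $g$ that are largest in modulus. This is a norm on $\R^G$. By decoupling with $d=3$, it suffices to bound $\|T'\|_{(j)}$, where $T'$ is defined like $T$ but with summands $\psi_s\xi'_w\xi''_{w'}$, and $\psi,\xi',\xi''$ are independent. Dropping the requirement that the indices be distinct turns $T'$ into
\[
T''_t=\sum_uq_u\xi''_{t+u},\qquad q_u=\sum_s\psi_s\xi'_{s+u}.
\]
The difference is
\[
T''_t-T'_t=\psi_t\sum_w\xi'_w\xi''_w+\xi''_t\sum_{s\ne t}\psi_s\xi'_s+\sum_{s\ne t}\psi_s\xi''_s\xi'_{2s-t}.
\]
This is $O(\beta)$ for all $t$ by $(*)$; the first sum has variance at most $\theta v\le Q\le2A$.

We need three bounds on $q$, each of which holds with probability at least $1-C/N$:
\begin{equation}\label{qbounds}
\|q\|_\infty\le C\beta,\qquad \max_\omega|\hat q(\omega)|\le\frac{CA\log N}\rho,\qquad \|q\|_2\le\frac{2A}\rho.
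\end{equation}
The first follows from $(*)$. The second follows from $|\hat q|=|\hat\psi||\hat\xi'|$ and Lemma \ref{lem:typical}. For the third, condition on $\psi$. Then $\|q\|_2$ is a convex function of $\xi'$, with Lipschitz constant $\max|\hat\psi|\le C\sqrt{v'\log N}$ and second moment $v\|\psi\|_2^2\le2vv'$. Talagrand's inequality gives $\|q\|_2\le\sqrt{2vv'}+C\sqrt{v'}\log N\le2\sqrt{vv'}$.

Now condition on $\psi$ and $\xi'$ satisfying \eqref{qbounds}, and let $p=2\Lambda$. By Bernstein's inequality, $(\E|T''_t|^p)^{1/p}\le C(A\sqrt{\theta\Lambda}/\rho+\beta\Lambda)$. We also have $\|g\|_{(j)}\le j^{1/2-1/p}\|g\|_p$ and $(N/j)^{1/p}\le C$. Therefore
\[
\E\|T''\|_{(j)}\le C\sqrt j\,\big(A\sqrt{\theta\Lambda}/\rho+\beta\Lambda\big).
\]
The function $\|T''\|_{(j)}$ is convex in $\xi''$, with Lipschitz constant at most $\max|\hat q|$. Applying Talagrand's inequality and undoing the decoupling, we find that with probability at least $1-C/N$,
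\[
\frac{\|T\|_{(j)}}{A\sqrt j}\le C\left(\frac{\sqrt{\theta\Lambda}}\rho+\frac{(\log N)^{3/2}}{\sqrt Q}+\frac{(\log N)^{3/2}}{\rho\sqrt j}\right).
\]
Since $\rho^2j\ge c\Lambda^{-C_1}Q$, the right side is at most $1/8$ when $C_2$ is large. So fewer than $j$ sites have $|T_t|>A/8$.

Third, we bound $n$. By Parseval's identity, H\"older's inequality and Lemma \ref{lem:typical},
\[
\|n\|_2\le\|\eta\|_{L^4}\|\hat\psi\|_{L^4}+\|\eta\|_{L^2}\|\psi\|_2\le C\sqrt{\Lambda v'}\,\|\eta\|_{L^4}.
\]
The number of sites with $|n_t|>A/8$ is thus at most $C\Lambda\|\eta\|_{L^4}^2/(\rho^2v)$. This is at most $j$ when $c_2$ is small and $C_2$ is large.

At all remaining sites, \eqref{decomp} and \eqref{Ibound} give $|y_t-x_t|\le3/8$, and hence $\phi'_t=x_t$. None of the events we have used depends on $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abinitio}]
Let $\theta'=f/N\le\theta$. Let $\PP_1$ be the law under which $\phi$ is obtained from $x$ by keeping each atom independently with probability $\theta'/\theta$. Under $\PP_1$,
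\[
\rho^2=\frac{\theta'(1-\theta)}{\theta(1-\theta')}\ge\frac f{2k},
\]
so Theorem \ref{thm:weak} applies with $\gamma=1$ if $C_3$ is large and $c_3$ is small. Call $\phi$ \emph{good} for $x$ if $\supp\phi\subseteq\supp x$, $\|\phi\|_1\le2f$, and the conclusion of Theorem \ref{thm:weak} holds for all admissible $\eta$. By that theorem and Bernstein's inequality, $\phi$ is good with $\PP_1$-probability at least $1-C/N$. By Markov's inequality, $\PP_1(\phi\text{ is good}\mid x)\ge1/2$ for all $x$ outside a set of probability $2C/N$.

The algorithm draws $\lceil Ne^{2f\Lambda}\rceil$ independent models from the law $\PP_0$ of i.i.d.\ Bernoulli$(\theta')$ entries. It applies \eqref{map}, with the above $\rho$, and then \textsc{Refine} to each. If $\phi$ is good and has $m$ atoms, then
\[
\PP_0(\phi)\ge(\theta')^me^{-2f}\ge\theta^me^{-2f}\,\PP_1(\phi\mid x)\ge e^{-2f\Lambda}\,\PP_1(\phi\mid x).
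\]
Each draw is therefore good with probability at least $e^{-2f\Lambda}/2$, and some draw is good with probability at least $1-e^{-N/2}$.
\end{proof}

We turn to the lemmas used above. The first collects properties of a typical signal.

\begin{lemma}\label{lem:typical}
If $k\ge(\log N)^2$, then with probability at least $1-C/N$ we have $\|X\|_{L^{40}}\le C\sqrt\Lambda$, and each of
\[
\max_\omega|\hat\xi(\omega)|,\qquad \big|\|\xi\|_2^2-v\big|,\qquad \max_{u\in G}\Big|\sum_w\xi_w\xi_{u-w}\Big|
\]
is at most $C\sqrt{v\log N}$. The first maximum includes $\omega=1$.
\end{lemma}

\begin{proof}
The three displayed bounds follow from Bernstein's inequality and a union bound. In the last one, at most $8$ terms have $2w=u$. The other terms group into independent centered variables indexed by the pairs $\{w,u-w\}$, with total variance at most $2v$.

If $\theta\le N^{-1/40}$, then $\log N\le40\Lambda$, and the bound on $\|X\|_{L^{40}}$ follows from the bound on $\max|\hat\xi|$. Suppose that $\theta>N^{-1/40}$. Bernstein's inequality gives $\E\|X\|_{L^{40}}\le C$. For any $g\in\R^G$,
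\[
\|\hat g\|_{L^{40}}\le\|\hat g\|_{L^\infty}^{19/20}\|\hat g\|_{L^2}^{1/20}\le N^{19/40}\|g\|_2.
\]
So $\|X\|_{L^{40}}$ is a convex function of $x$ with Lipschitz constant at most $N^{19/40}/\sqrt v\le\sqrt2N^{-1/80}$. Talagrand's inequality finishes the proof.
\end{proof}

The remaining two lemmas bound $\av(a+\lambda b)^2$ from below, first for one perturbation with bounded spectrum and then for all sparse perturbations at once. Fix $\kappa\in(0,1/4]$ and $\lambda\in\{1/2,2/3\}$. For complex numbers $X$ and $H$, define
\[
D(X,H)=\big(\re(\overline XH)+\lambda|H|^2\big)^2-(1-\kappa)\big(\tfrac12|H|^2+\lambda^2|H|^4\big).
\]

\begin{lemma}\label{lem:fixed}
Fix $g\in\R^G$ and let $H=\hat g/\sqrt v$. Fix weights $\chi(\omega)\in[0,1]$ with $\chi|H|^2\le B$. For $u\ge1$, with probability at least $1-e^{-u}$,
\[
\av\big[\chi\,D(X,H)\big]\ge-CBu/v.
\]
\end{lemma}

\begin{proof}
Let $a=\re(\overline XH)$, $b=|H|^2$ and $Y=(\av[\chi(a+\lambda b)^2])^{1/2}$. Then $Y$ is a convex function of $x$, and by Parseval's identity its Lipschitz constant is at most $\sqrt{B/v}$. For $\omega\ne1$ we have $\E X=0$, $\E|X|^2=1$ and $\E X^2=\one\{\omega^2=1\}$. When $\omega^2=1$, the number $H(\omega)$ is real. Hence $\E a=0$ and $\E a^2\ge b/2$, so that
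\[
\E Y^2\ge\av\big[\chi(b/2+\lambda^2b^2)\big].
\]
By Talagrand's inequality, $(\E Y^2)^{1/2}\le Y+d$ with probability at least $1-e^{-u}$, where $d=C\sqrt{Bu/v}$. Since $(Y+d)^2\le Y^2/(1-\kappa)+d^2/\kappa$, we get $Y^2\ge(1-\kappa)\E Y^2-d^2/\kappa$.
\end{proof}

\begin{lemma}\label{lem:uniform}
There exists $c_0>0$, depending only on $\kappa$, such that the following holds. If $k\ge(\log N)^2$, then with probability at least $1-C/N$, simultaneously for all $h\in\{-1,0,1\}^G$ with $\delta:=\|h\|_1/v\le c_0\Lambda^{-100}$,
\[
\av(a+\lambda b)^2\ge(1-2\kappa)\frac\delta2+(1-\kappa)\lambda^2\av b^2 .
\]
Here $H=\hat h/\sqrt v$, $a=\re(\overline XH)$ and $b=|H|^2$.
\end{lemma}

\begin{proof}
Let $s=\|h\|_1\ge1$. By Parseval's identity, $\delta(1-\delta)\le\av b\le\delta$. As we may assume that $\delta\le\kappa/2$, it suffices to prove that $\av D(X,H)\ge-\kappa\delta/4$.

Let $r=\delta^{1/30}$. Let $\chi$ equal $1$ on $[0,1]$, equal $0$ on $[2,\infty)$, and be linear in between. We split the frequencies according to the size of $H$, using the weights
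\[
\chi_0(H)=\chi(|H|/r),\qquad \chi_1(H)=\chi(r|H|)-\chi(|H|/r),\qquad \chi_2(H)=1-\chi(r|H|).
\]
For small $c_0$, these lie in $[0,1]$ and sum to $1$. On the event of Lemma \ref{lem:typical},
\begin{equation}\label{tail}
\av\Big[|X|^4\,\one\big\{|X|\ge\tfrac\kappa{16r}\big\}\Big]\le Cr^{36}\av|X|^{40}\le C\Lambda^{20}\delta^{6/5}.
\end{equation}

\emph{Small values.} There are at most $e^{s\ell}$ vectors $h$ with $\|h\|_1=s$, where $\ell=\log(2eN/s)\le C(\Lambda+\log\frac1\delta)$. Apply Lemma \ref{lem:fixed} to each of them, with weights $\chi_0(H)$, $B=4r^2$ and $u=3s\ell$. Since $s\ell\ge\log N$, the failure probability is at most $N^{-2}$ for each $s$. Thus, with probability at least $1-1/N$, for all $h$,
\begin{equation}\label{small}
\av\big[\chi_0(H)D(X,H)\big]\ge-C\delta^{16/15}\big(\Lambda+\log\tfrac1\delta\big).
\end{equation}

\emph{Large values.} If $\chi_2(H)\ne0$, then $|H|\ge1/r$, and so $|H|^2\ge4/\kappa$ for small $c_0$. Therefore
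\[
D(X,H)\ge\kappa\lambda^2|H|^4-2|X||H|^3-\tfrac12|H|^2\ge\tfrac\kappa8|H|^4-2|X||H|^3.
\]
This is nonnegative unless $|X|>\kappa|H|/16\ge\kappa/(16r)$, in which case it is at least $-C|X|^4$. By \eqref{tail},
\begin{equation}\label{large}
\av\big[\chi_2(H)D(X,H)\big]\ge-C\Lambda^{20}\delta^{6/5}.
\end{equation}

\emph{Intermediate values.} Let $\Xi(X,H)=\chi_1(H)D(X,H)$, which vanishes unless $r\le|H|\le2/r$. Since $|H|\le s/\sqrt v$, there is nothing to prove unless $\delta^2v=s^2/v\ge r^2$. In that case $\delta^{4/3}v\ge1$, so the integer $m=\lceil\delta^{4/3}v\rceil$ satisfies $m\le2\delta^{4/3}v\le N$.

We approximate $h$ by a vector with a shorter description. Draw $t_1,\dots,t_m$ independently and uniformly from $\supp h$, and let
\[
g=\frac sm\sum_{i=1}^mh_{t_i}\one_{\{t_i\}},\qquad H'=\hat g/\sqrt v.
\]
At each frequency, $H'-H$ is an average of $m$ independent centered terms of modulus at most $2s/\sqrt v$. Hence $\E|H'-H|^{12}\le C(s^2/(mv))^6\le C\delta^4$. Fix a choice of $g$ for which $\Delta=|H'-H|$ satisfies $\av\Delta^{12}\le C\delta^4$.

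For a given $s$, the vector $g$ is determined by a multiset of $m$ signed sites. There are at most $\binom{2N+m-1}m\le e^{m\ell'}$ of these, where $\ell'=\log(3eN/m)\le C(\Lambda+\log\frac1\delta)$. Apply Lemma \ref{lem:fixed} to each of them, with weights $\chi_1(H')$, $B=4/r^2$ and $u=3m\ell'$. Since $m\ell'\ge\log N$, we obtain with probability at least $1-1/N$, for all $s$ and all $g$,
\begin{equation}\label{net}
\av\Xi(X,H')\ge-Cr^{-2}m\ell'/v\ge-C\delta^{19/15}\big(\Lambda+\log\tfrac1\delta\big).
\end{equation}

We now pass from $H'$ to $H$. Suppose that $|X|\le1/r$. On the disc $|H|\le2/r$, the function $D$ is bounded by $Cr^{-4}$ and its gradient in $H$ by $Cr^{-3}$. Since $\chi_1$ is $(1/r)$-Lipschitz, $\Xi$ is $Cr^{-5}$-Lipschitz in $H$. If instead $|X|>1/r$, then $|\Xi|\le C|X|^4$. It follows that
\[
|\Xi(X,H)-\Xi(X,H')|\le Cr^{-5}\Delta\,\one\{\max(|H|,|H'|)\ge r\}+C|X|^4\,\one\{|X|>1/r\}.
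\]
For small $c_0$ we have $\delta^{1/4}\le r/2$. So if $\Delta\le\delta^{1/4}$ and $\max(|H|,|H'|)\ge r$, then $|H|\ge r/2$. Treating the case $\Delta>\delta^{1/4}$ separately, we get
\[
\Delta\,\one\{\max(|H|,|H'|)\ge r\}\le4\delta^{1/4}r^{-2}b+\delta^{-11/4}\Delta^{12}.
\]
The average of the right side is at most $C\delta^{5/4}r^{-2}$. Using \eqref{tail} and $\delta^{5/4}r^{-7}=\delta^{61/60}$, we conclude that
\begin{equation}\label{transfer}
\av|\Xi(X,H)-\Xi(X,H')|\le C\delta^{61/60}+C\Lambda^{20}\delta^{6/5}.
\end{equation}

Combining \eqref{small}, \eqref{large}, \eqref{net} and \eqref{transfer},
\[
\av D(X,H)\ge-C\delta\Big(\delta^{1/60}+\delta^{1/15}\big(\Lambda+\log\tfrac1\delta\big)+\Lambda^{20}\delta^{1/5}\Big).
\]
For $\delta\le c_0\Lambda^{-100}$ and small $c_0$, the right side is at least $-\kappa\delta/4$.
\end{proof}

\end{document}
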